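\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem*{Penrose}{The Riemannian Penrose Inequality}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Penrose rigidity for graphs by unique continuation]{Rigidity in the Penrose inequality for graphs by unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wu proved that an asymptotically flat graph attaining equality in Lam's Penrose inequality is a Schwarzschild solution. We give a short proof of their theorem. Equality forces the graph to be scalar-flat and to meet a hyperplane orthogonally along a round sphere. These are the Cauchy data of the Schwarzschild hypersurface, on which the scalar curvature equation is elliptic, so unique continuation identifies the two. The proof uses neither mean convexity of the graph nor any comparison at infinity. It removes the oscillation hypothesis in dimensions three and four and lowers the required regularity from $C^{n+1}$ to $C^3$.
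\end{abstract}

\maketitle

\section{Introduction}

Penrose predicted that the area of the black holes in an isolated gravitating system gives a lower bound for its total mass. For time-symmetric initial data the prediction takes the following form, in which $\omega_{n-1}$ denotes the area of the unit sphere in $\Rn$.

\begin{Penrose}
An asymptotically flat manifold of dimension $n\ge 3$, with non-negative scalar curvature and with an outermost minimal boundary of area $A$, has ADM mass $m\ge \frac12 (A/\omega_{n-1})^{\frac{n-2}{n-1}}$. Only Schwarzschild exteriors attain equality.
\end{Penrose}

For $n=3$ this is due to G.~Huisken and T.~Ilmanen~\cite{HI} (connected boundary) and to H.~Bray~\cite{Bray}. Bray and D.~Lee~\cite{BL} treated $n\le 7$, with a spin assumption for the rigidity. A recent preprint of Y.~Bi and J.~Zhu~\cite{BZ} covers all dimensions by combining Bray's conformal flow with the positive mass theorem. For graphs in Euclidean space, G.~Lam found a far more elementary proof of the inequality. He assumed that the components of $\Omega$ below are convex; we quote the more general version from~\cite{HW}.

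\begin{THM}[\cite{Lam}]\label{th:Lam}
Let $n\ge3$, and let $\Omega\subset\Rn$ be a non-empty bounded open set whose boundary has positive mean curvature. Assume that $\Omega$ is outer-minimizing or that all its components are star-shaped. Let $f$ be an asymptotically flat function on $\Rn\setminus\Omega$ which is constant on each component of $\p\Omega$ and satisfies $|Df|\to\infty$ at $\p\Omega$. If the graph of $f$ has non-negative scalar curvature, then its mass satisfies
\begin{equation}\label{eq:Penrose}
	m\ge \frac12\left(\frac{|\p\Omega|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
\end{THM}

L.-H.~Huang and D.~Wu~\cite[Theorem 2]{HW} settled the equality case. The purpose of this article is to give a simpler proof of their theorem, in the following stronger form. For $m>0$, the Schwarzschild exterior of mass $m$ is the graph of
\begin{equation}\label{eq:h}
	h(x)=\int_{r_0}^{|x|}\sqrt{\frac{2m}{s^{n-2}-2m}}\,ds,\qquad |x|\ge r_0=(2m)^{\frac1{n-2}}.
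\end{equation}

\begin{THM}\label{th:equality}
In the setting of Theorem~\ref{th:Lam}, assume that the graph of $f$ is $C^3$ up to the boundary and that equality holds in \eqref{eq:Penrose}. Then $\Omega$ is a ball $B_{r_0}(x_0)$ and $f(x)=c\pm h(x-x_0)$ for a constant $c$. That is, the graph is the Schwarzschild exterior of mass $m$.
\end{THM}

\begin{remark}
In~\cite{HW} the graph is assumed to be $C^{n+1}$ up to the boundary, and for $n=3,4$ the oscillation of $f$ on the spheres $|x|=r$ is assumed to stay bounded as $r\to\infty$. Since $n+1>3$, Theorem~\ref{th:equality} contains that result.
\end{remark}

It is well known that equality forces the graph to be scalar-flat and $\p\Omega$ to be round. The problem is to go on from there, since the scalar curvature equation is fully nonlinear and need not be elliptic. Huang and Wu obtain ellipticity by proving that the mean curvature of the whole graph has a sign, building on their earlier paper~\cite{HW0}. They then establish interior, boundary and global maximum principles, and slide Schwarzschild graphs against the given one, with a separate argument for $n=3,4$. L.~de~Lima and F.~Gir\~ao~\cite{dLG} instead assume ellipticity and stronger asymptotics, and apply a symmetry theorem of J.~Hounie and M.~Leite~\cite{HL}.

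Our observation is that the boundary data already determine the graph, regardless of what happens at infinity.

\begin{THM}\label{th:uniqueness}
Let $n\ge3$, and let $r_0$ and $h$ be as in \eqref{eq:h}. Let $f$ be a continuous function on $\Rn\setminus B_{r_0}$, of class $C^3$ in the interior, whose graph is $C^3$ up to the boundary and has zero scalar curvature. If $f=0$ on $\p B_{r_0}$ and $|Df|\to\infty$ at $\p B_{r_0}$, then $f=h$ or $f=-h$.
\end{THM}

We show that the graph agrees with the Schwarzschild hypersurface to second order along its boundary, and then continue the agreement outward. Ellipticity is needed only at points where the two hypersurfaces are already known to agree to second order. At such points it is read off from the explicit Schwarzschild curvatures.

Theorem~\ref{th:uniqueness} is modeled on the uniqueness in Bj\"orling's problem, by which a minimal surface meeting a plane orthogonally along a circle is a piece of a catenoid. The use of the equation to match the last second derivative at the boundary appears in~\cite[Proposition 2.1]{dLG}, where a hypersurface is glued to its mirror image. Applying linear unique continuation at the edge of a coincidence set is also a familiar device; see for instance~\cite{AS}. We have not found these ideas applied to Theorem~\ref{th:equality} before.

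The proof occupies Sections~\ref{se:continuation}--\ref{se:main}. It rests on two classical results: Minkowski's inequality, which already underlies Theorem~\ref{th:Lam}, and unique continuation for linear elliptic equations. The appendices concern only these two results. Appendix~\ref{ap:Carleman} recalls the short proof of the second. Appendix~\ref{ap:Minkowski} checks that the first, which is usually stated for smooth boundaries, holds for $C^3$ boundaries.

\section{Notation and preliminary results}

\begin{notation}
Points of $\mathbb{R}^{n+1}$ are written $(x,t)$ with $x\in\Rn$, and repeated indices are summed. For a hypersurface in $\mathbb{R}^{n+1}$ we write $A$ for the shape operator, $H=\tr A$ for the mean curvature, and $R=H^2-|A|^2$ for the scalar curvature. For the graph of $u$,
\begin{equation}\label{eq:R}
	R(Du,D^2u)=\frac{(g^{ij}g^{kl}-g^{ik}g^{jl})\,u_{ij}u_{kl}}{1+|Du|^2},\qquad g^{ij}=\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}.
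\end{equation}
This is a smooth function of its arguments. For a symmetric matrix $\xi$ we have
\begin{equation}\label{eq:R0}
	R(0,\xi)=(\tr\xi)^2-|\xi|^2,\qquad \frac{\p R}{\p u_{ij}}(0,\xi)=2\big((\tr\xi)\,\delta_{ij}-\xi_{ij}\big).
\end{equation}
If $\Sigma$ bounds an open set $G\subset\Rn$, then $\eta$ is its outer unit normal and $H_\Sigma=\dv_\Sigma\eta$ is its mean curvature. We call $G$ \emph{outer-minimizing} if $|\p G|\le|\p E|$ for every bounded domain $E\supset G$.
\end{notation}

\begin{defi}[\cite{HW, Lam}]
A function $f\in C^2(\Rn\setminus\overline\Omega)\cap C^0(\Rn\setminus\Omega)$ is \emph{asymptotically flat} if its graph is a $C^2$ hypersurface with boundary and has integrable scalar curvature, $f$ has a finite or infinite limit at infinity, and $|Df|+|x||D^2f|=O(|x|^{-q/2})$ for some $q>\frac{n-2}2$. Its \emph{mass} is
\begin{equation}\label{eq:mass}
	m=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{\p B_r}V\cdot\frac x{|x|}\,d\sigma,\qquad V=\frac{\Delta f\,Df-D^2f\,Df}{1+|Df|^2}.
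\end{equation}
\end{defi}

Of the conditions at infinity, we use only formula \eqref{eq:mass}.

\begin{remark}\label{re:vertical}
Let $M$ be the graph in Theorem~\ref{th:equality} or Theorem~\ref{th:uniqueness}. Since $|Df|\to\infty$, the normal of $M$ is horizontal along $\p M$, so $\p_t$ is tangent to $M$ there. Thus the height $t$, which is locally constant on $\p M$, has no critical point on $\p M$. In particular, near each boundary component, $M$ lies on one side of the horizontal hyperplane containing that component.
\end{remark}

Let $\Sch$ be the complete Schwarzschild hypersurface, the union of the graphs of $h$ and $-h$.

\begin{prop}\label{pr:Schwarzschild}
The hypersurface $\Sch$ is smooth and scalar-flat, and $\p_t$ is tangent to it along $\{t=0\}$. With respect to the normal pointing toward the $t$-axis, $HI-A$ is positive definite at every point of $\Sch$.
\end{prop}

\begin{proof}
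By \eqref{eq:h}, $\Sch=\{|x|=\rho(t)\}$, where $1+\rho'^2=(\rho/r_0)^{n-2}$ and $\rho$ is the smooth solution of $\rho''=\frac{n-2}2r_0^{2-n}\rho^{n-3}$ with $\rho(0)=r_0$ and $\rho'(0)=0$. The principal curvatures are
\[
	\kappa=\frac1{\rho\sqrt{1+\rho'^2}}>0\quad(n-1\text{ times})\qquad\text{and}\qquad\frac{-\rho''}{(1+\rho'^2)^{3/2}}=-\frac{n-2}2\,\kappa .
\]
Hence $R=0$ and $H=\frac n2\kappa$, and the eigenvalues of $HI-A$ are $\frac{n-2}2\kappa$ and $(n-1)\kappa$.
\end{proof}

This computation is also made in~\cite[Section 2]{HW}. Next we recall Minkowski's inequality.

\begin{prop}\label{pr:Minkowski}
Let $G\subset\Rn$ be a bounded open set which is star-shaped or outer-minimizing, and whose boundary $\Sigma$ is $C^3$ with $H_\Sigma>0$. Then
\begin{equation}\label{eq:Minkowski}
	\frac1{(n-1)\omega_{n-1}}\int_\Sigma H_\Sigma\,d\sigma\ge\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
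\end{equation}
and equality holds only if $G$ is a ball.
\end{prop}

For smooth $\Sigma$, the star-shaped case is~\cite[Theorem 2]{GL}. The outer-minimizing case, which goes back to Huisken and allows $G$ to be disconnected, is~\cite[Theorem 2(b)]{FS}. For the passage to $C^3$ boundaries see Appendix~\ref{ap:Minkowski}.

\section{Ellipticity and unique continuation}\label{se:continuation}

The following linear theorem is classical; see~\cite{AKS}, \cite[Section 17.2]{Hormander}, or Appendix~\ref{ap:Carleman}.

\begin{thm}[Unique continuation]\label{th:UC}
Let $(a^{ij})$ be a symmetric, Lipschitz, uniformly positive definite matrix function on an open ball $B\subset\Rn$. Suppose that $w\in C^2(B)$ satisfies $|a^{ij}w_{ij}|\le C|Dw|$ and vanishes on a non-empty open set. Then $w\equiv0$.
\end{thm}

\begin{prop}\label{pr:continuation}
Let $N\subset\mathbb{R}^{n+1}$ be an embedded scalar-flat $C^{2,1}$ hypersurface without boundary, and let $U$ be an open subset of $\Sch$ contained in $N$. If $p\in N$ lies in the closure of $U$, then $N$ and $\Sch$ coincide near $p$.
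\end{prop}

\begin{proof}
The two hypersurfaces have the same tangent hyperplanes on $U$, and hence at $p$. Take $p$ as the origin, and write $N$ and $\Sch$ near $p$ as the graphs of $u$ and $v$ over the common tangent hyperplane, oriented as in Proposition~\ref{pr:Schwarzschild}. The difference $w=u-v$ vanishes on an open set with $0$ in its closure, so $Dw(0)=0$ and $D^2w(0)=0$. Subtracting the equations $R(Du,D^2u)=0$ and $R(Dv,D^2v)=0$ gives
\[
	a^{ij}w_{ij}+b^iw_i=0,
\]
where, with $u^s=v+sw$,
\[
	a^{ij}=\int_0^1\frac{\p R}{\p u_{ij}}(Du^s,D^2u^s)\,ds,\qquad b^i=\int_0^1\frac{\p R}{\p u_i}(Du^s,D^2u^s)\,ds.
\]
These coefficients are Lipschitz because $u\in C^{2,1}$. At the origin $Du^s=0$ and $D^2u^s=D^2v$ for all $s$. So by \eqref{eq:R0}, $(a^{ij}(0))$ is the matrix $2(HI-A)$ of $\Sch$ at $p$, which is positive definite. Theorem~\ref{th:UC} now applies on a small ball about $0$ and gives $w\equiv0$ there.
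\end{proof}

\section{Proof of Theorem~\ref{th:uniqueness}}

Let $M$ be the graph of $f$. By Remark~\ref{re:vertical}, after replacing $f$ with $-f$ if necessary, $M$ lies in $\{t\ge0\}$ near $\p M$. Both $M$ and $\Sch$ contain the sphere $\p M=\p B_{r_0}\times\{0\}$ and are tangent to $\p_t$ along it, so they are tangent to each other there.

\smallskip
\textbf{Step 1:} \emph{$M$ and $\Sch$ agree to second order along $\p M$.}
Let $p\in\p M$. On the common tangent hyperplane at $p$ take orthonormal coordinates $(y,t)$, $y\in\mathbb{R}^{n-1}$, centered at $p$, and choose the normal pointing toward the $t$-axis. Near $p$, $\Sch$ is the graph of a function $v$ on a ball, and $M$ is the graph of a $C^3$ function $u$ on the half-ball $\{t\ge0\}$. On $\{t=0\}$ we have
\[
	u=v=r_0-\sqrt{r_0^2-|y|^2},\qquad u_t=v_t=0.
\]
Therefore $Du(0)=0$ and $D^2u(0)=\operatorname{diag}\big(r_0^{-1},\dots,r_0^{-1},u_{tt}(0)\big)$. By \eqref{eq:R0}, the equation $R=0$ at $p$ reads
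\[
	\frac{(n-1)(n-2)}{r_0^2}+\frac{2(n-1)}{r_0}\,u_{tt}(0)=0 .
\]
This determines $u_{tt}(0)$, and the same computation applies to $v$. As $p$ was arbitrary, $M$ and $\Sch$ have the same second fundamental form at every point of $\p M$.

\smallskip
\textbf{Step 2:} \emph{$f=h$ on a non-empty open set.}
Fix $p\in\p M$, with $u$ and $v$ as above. By Step~1, $u$ and $v$ agree on $\{t=0\}$ together with their first and second derivatives. Hence the function equal to $u$ for $t\ge0$ and to $v$ for $t<0$ is of class $C^{2,1}$ near $0$. Its graph $N$ is scalar-flat and contains an open piece of $\Sch$ with $p$ in its closure. By Proposition~\ref{pr:continuation}, $N$ and $\Sch$ coincide near $p$. Their parts in $\{t>0\}$ are pieces of the graphs of $f$ and $h$.

\smallskip
\textbf{Step 3:} \emph{$f=h$ everywhere.}
Let $O$ be the interior of $\{f=h\}$ in the connected set $\{|x|>r_0\}$. It is non-empty by Step~2. It is relatively closed by Proposition~\ref{pr:continuation}, applied with $N=M\setminus\p M$ and with $U$ the graph of $h$ over $O$. Thus $O=\{|x|>r_0\}$. \qed

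\section{Proof of Theorem~\ref{th:equality}}\label{se:main}

We repeat Lam's computation~\cite{Lam} in order to extract its equality case. Put $W^2=1+|Df|^2$. The numerator of $V$ in \eqref{eq:mass} has divergence $(\Delta f)^2-|D^2f|^2$, and $D(W^2)=2D^2f\,Df$. Hence
\[
	\dv V=\frac{(\Delta f)^2-|D^2f|^2}{W^2}-\frac{2\big(\Delta f\,D^2f(Df,Df)-|D^2f\,Df|^2\big)}{W^4}=R,
\]
where the last equality is the expansion of \eqref{eq:R}. This identity is due to R.~Reilly~\cite{Reilly}. On a regular level set $\Sigma'$ of $f$ with unit normal $\eta=\pm Df/|Df|$,
\[
	V\cdot\eta=\pm\frac{|Df|}{W^2}\big(\Delta f-D^2f(\eta,\eta)\big)=\frac{|Df|^2}{W^2}\,H_{\Sigma'} .
\]
By Remark~\ref{re:vertical}, each component of $\p\Omega$ is a $C^2$ limit of components of regular level sets, and on these $|Df|^2/W^2\to1$ uniformly. Apply the divergence theorem between these level sets and a large sphere, and pass to the limit:
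\begin{equation}\label{eq:Lam}
	2(n-1)\omega_{n-1}\,m=\int_{\Rn\setminus\overline\Omega}R\,dx+\int_{\p\Omega}H_{\p\Omega}\,d\sigma .
\end{equation}

In the star-shaped case let $G_1,\dots,G_k$ be the components of $\Omega$. In the outer-minimizing case let $k=1$ and $G_1=\Omega$. By \eqref{eq:Lam}, $R\ge0$, and Proposition~\ref{pr:Minkowski},
\[
	2m\ge\sum_{i=1}^k\frac1{(n-1)\omega_{n-1}}\int_{\p G_i}H_{\p G_i}\,d\sigma\ge\sum_{i=1}^k\left(\frac{|\p G_i|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}\ge\left(\frac{|\p\Omega|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
By hypothesis all three inequalities are equalities. The first gives $R\equiv0$. The third gives $k=1$, since $0<\frac{n-2}{n-1}<1$. The second then shows that $\Omega$ is a ball, and its radius $r_0$ satisfies $r_0^{n-2}=2m$. After a translation of $\mathbb{R}^{n+1}$ we have $\Omega=B_{r_0}$ and $f=0$ on $\p B_{r_0}$, and Theorem~\ref{th:uniqueness} gives $f=\pm h$. \qed

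\appendix

\section{Proof of the linear unique continuation theorem}\label{ap:Carleman}

For completeness we include the standard proof of Theorem~\ref{th:UC} by a Carleman estimate; compare~\cite{FI, Hormander}. Let $L=\p_i(a^{ij}\p_j)$, so that $|Lw|\le C|Dw|$ almost everywhere, with a new constant $C$.

Suppose that $w\not\equiv0$. Since $w$ vanishes on an open set, there is a closed ball $\overline{B_r(z)}\subset B$ that meets $\supp w$ at exactly one point $x_0$, lying on its boundary. Put $\psi=r^2-|x-z|^2$. Then $\psi(x_0)=0$ and $\psi<0$ on $\supp w\setminus\{x_0\}$. Choose a ball $B'$ about $x_0$ with closure in $B\setminus\{z\}$. We claim that, for $\phi=e^{\lambda\psi}$ with $\lambda$ large and fixed, there is $c>0$ such that
\begin{equation}\label{eq:Carleman}
	\int e^{2\tau\phi}(L\zeta)^2\ge c\,\tau\int e^{2\tau\phi}\big(|D\zeta|^2+\tau^2\zeta^2\big)
\end{equation}
for all $\zeta\in C^2_c(B')$ and all large $\tau$.

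Set $Y^i=a^{ij}\psi_j$, $\gamma=Y\cdot D\psi$, $X=\lambda\phi Y$ and $\mu=2\lambda^2\phi\gamma$. These are Lipschitz, and $\gamma$ has a positive lower bound on $B'$. For $u=e^{\tau\phi}\zeta$,
\begin{gather*}
	e^{\tau\phi}L\zeta=Pu+\tau Qu+\tau(\mu-L\phi)u,\\
	Pu=Lu+\tau^2\lambda^2\phi^2\gamma u,\qquad Qu=-2X\cdot Du-\mu u .
\end{gather*}
Integration by parts gives
\begin{align*}
	\int Pu\,Qu&=\int 2a^{ij}u_iu_k\,\p_jX^k+\big(\mu a^{ij}-\p_k(a^{ij}X^k)\big)u_iu_j+a^{ij}\mu_ju_iu\\
	&\quad+\tau^2\int\big(\dv(\lambda^2\phi^2\gamma X)-\lambda^2\phi^2\gamma\mu\big)u^2 .
\end{align*}
Since $\p_jX^k=\lambda^2\phi\,\psi_jY^k+O(\lambda\phi)$, the right side equals
\begin{align*}
	&\int\lambda^2\phi\big(2(Y\cdot Du)^2+\gamma\,a^{ij}u_iu_j+O(\lambda^{-1})|Du|^2\big)+a^{ij}\mu_ju_iu\\
	&\qquad+\tau^2\int\lambda^4\phi^3\big(\gamma^2+O(\lambda^{-1})\big)u^2 .
\end{align*}
Fix $\lambda$ large enough to absorb the $O(\lambda^{-1})$ terms. For large $\tau$ the term $a^{ij}\mu_ju_iu$ is absorbed as well, so $\int Pu\,Qu\ge c\int(|Du|^2+\tau^2u^2)$. Moreover,
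\[
	e^{2\tau\phi}(L\zeta)^2\ge\tfrac12(Pu+\tau Qu)^2-C\tau^2u^2\ge\tau\,Pu\,Qu-C\tau^2u^2
\]
and $e^{\tau\phi}|D\zeta|\le|Du|+C\tau|u|$. This proves \eqref{eq:Carleman}.

Now take $\zeta=\chi w$, where $\chi\in C_c^\infty(B')$ equals $1$ near $x_0$. On the compact set $K=\supp w\cap\supp D\chi$, the function $L\zeta$ is bounded and $\phi\le1-\delta$ for some $\delta>0$. Outside $K$ we have $|L\zeta|\le C|D\zeta|$. For large $\tau$, \eqref{eq:Carleman} therefore gives
\[
	\int e^{2\tau\phi}\zeta^2\le Ce^{2\tau(1-\delta)}.
\]
Letting $\tau\to\infty$, we find that $\zeta=0$ on $\{\phi>1-\delta\}$, which is a neighborhood of $x_0$. This contradicts $x_0\in\supp w$. \qed

\section{Minkowski's inequality for $C^3$ boundaries}\label{ap:Minkowski}

We deduce Proposition~\ref{pr:Minkowski} from inequality \eqref{eq:Minkowski} for smooth outer-minimizing sets with $H_\Sigma>0$, which is~\cite[Theorem 2(b)]{FS}. A reader who takes $\p\Omega$ to be smooth does not need this appendix.

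Here $|\p E|$ denotes perimeter. By the usual approximation, all bounded sets of finite perimeter may serve as competitors in the definition of outer-minimizing. We use two standard facts.
\begin{itemize}
\item[(a)] If $G$ is outer-minimizing, then $|\p(E\cap G)|\le|\p E|$ for every such $E$, because $|\p(E\cap G)|+|\p(E\cup G)|\le|\p E|+|\p G|$.
\item[(b)] If $G\subset E$, and the outer normal of $\p G$ extends to a $C^1$ unit vector field with non-negative divergence near $\overline E\setminus G$, then $|\p G|\le|\p E|$ by the divergence theorem.
\end{itemize}

\emph{Reduction to the outer-minimizing case.} Let $G$ be star-shaped about $0$, so that $x\cdot\eta\ge0$ on $\Sigma$. For small $\epsilon>0$, the boundary of the $\epsilon$-neighborhood $G_\epsilon$ has positive mean curvature and satisfies $x\cdot\eta\ge\epsilon$. It is thus a radial graph, and the dilation-invariant extension of its normal has positive divergence. By (b), $G_\epsilon$ is outer-minimizing. For $E\supset G$, (a) gives $|\p(E\cap G_\epsilon)|\le|\p E|$, and letting $\epsilon\to0$ gives $|\p G|\le|\p E|$ by lower semicontinuity.

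\emph{The inequality.} Let $G$ be outer-minimizing, with a $C^2$ boundary of positive mean curvature. Let $G'\subset G$ have boundary sufficiently $C^2$-close to $\p G$. The gradient of the signed distance to $\p G'$ has positive divergence near $\overline G\setminus G'$. So for $E\supset G'$, (b) and (a) give $|\p G'|\le|\p(E\cap G)|\le|\p E|$, and $G'$ is outer-minimizing. Taking $G'$ smooth and letting $\p G'\to\p G$ in $C^2$ proves \eqref{eq:Minkowski} for $G$.

\emph{Equality.} As in~\cite{GL}, we take a first variation. Suppose that $\Sigma$ is $C^3$ and attains equality, and scale so that $|\Sigma|=\omega_{n-1}$. Let $H_j$ be the $j$-th elementary symmetric function of the principal curvatures, normalized to be $1$ on the unit sphere. Then $\int_\Sigma H_1=\omega_{n-1}$.

Move $\Sigma$ inward with normal speed $\varphi\ge0$, where $\varphi\in C^2(\Sigma)$. By the previous step, \eqref{eq:Minkowski} continues to hold for a short time. The initial derivatives of $\int H_1$ and of the area are $-(n-2)\int H_2\varphi$ and $-(n-1)\int H_1\varphi$. Hence $\int(H_1-H_2)\varphi\ge0$ for all such $\varphi$, that is, $H_2\le H_1$.

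Let $\Gamma\subset\Sigma$ be the closed set of points that lie on the boundary of the convex hull of $\Sigma$. On $\Gamma$ the principal curvatures are non-negative, so $H_2\le H_1$ and Newton's inequalities $H_{j+1}H_{j-1}\le H_j^2$ give $H_{n-1}\le H_1$. The Gauss map sends $\Gamma$ onto the unit sphere, so
\[
	\omega_{n-1}\le\int_\Gamma H_{n-1}\le\int_\Gamma H_1\le\int_\Sigma H_1=\omega_{n-1}.
\]
As $H_1>0$, it follows that $\Gamma=\Sigma$ and $H_{n-1}=H_1$. The inequality of arithmetic and geometric means, $H_{n-1}\le H_1^{n-1}$, now gives $H_1\ge1$, and so $H_1\equiv1$ because $\int_\Sigma H_1=|\Sigma|$. The two means are then equal, so all principal curvatures are $1$. Since $|\Sigma|=\omega_{n-1}$, $\Sigma$ is a single unit sphere. \qed

\end{document}
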